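\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}
\newtheorem*{exa}{Example}
\newtheorem*{rem}{Remark}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{On twisted Welschinger invariants of real rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P05, 14N10; Secondary 14N35, 14P25}
\keywords{Real enumerative geometry, Welschinger invariants, Gromov--Witten
invariants, real rational surfaces, open WDVV equations}

\begin{abstract}
We find all twisting classes for which the Welschinger invariants of a real
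rational surface vanish whenever at least two of the constraints are real
points. For these classes, we express the invariants with one real point in
terms of Gromov--Witten invariants. We also write the invariants with at most
one real point as sums over trees, and we obtain the optimal power of $2$
dividing them.
\end{abstract}
\maketitle

Let $(X,\omega)$ be a compact symplectic $4$-manifold with an antisymplectic
involution $\tau$. Let $L$ be a connected component of the fixed locus $\R X$,
and let $F\in H_2(X\setminus L;\Z/2\Z)$ be a $\tau$-invariant class. Write
$c_1=c_1(X)$, and take $d\in H_2(X;\Z)$ and $r,s\ge 0$ with
$$c_1\cdot d-1=r+2s.$$
Fix $r$ points of $L$, $s$ pairs of conjugate points, and a generic tame almost
complex structure making $\tau$ antiholomorphic. Consider the real rational
curves $C$ of class $d$ through these points whose one-dimensional real part
lies in $L$. Let $m(C)$ be the number of solitary nodes of $C$ in $L$, and let
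$\underline C\in H_2(X,L;\Z)$ be the class of one half of $C$. The
\emph{Welschinger invariant}
$$W_{X,L,F}(d,s)=\sum_C(-1)^{m(C)+F\cdot \underline C}$$
is independent of the choices and is invariant under deformation
\cite{Wel05,IKS13}. Welschinger's original invariant is the case
$F=[\R X\setminus L]$. The letter $r$ always stands for $c_1\cdot d-1-2s$.

\medskip
By a \emph{real rational surface} we mean a smooth projective real surface,
rational over $\C$, with $\R X\ne\emptyset$ and with an anti-invariant
K\"ahler form. We denote by $b$ the number of components of $\R X$, and by
$N_B$ the genus $0$ Gromov--Witten invariant counting curves of class $B$
through $c_1\cdot B-1$ points. We set
$$H^\pm=H^\pm(X)=\{a\in H_2(X;\Z)\mid \tau_*a=\pm a\},\qquad
\dd(B)=B-\tau_*B.$$
We call $F$ \emph{essential} if $F\cdot a=1$ for some $a\in H^+$. A class
$V\in H^+$ is \emph{adapted} to $(L,F)$ if $V^2=-2$ and
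$V\cdot [L]=V\cdot F=1$ modulo $2$.

\begin{thm}\label{thm:vanish}
Let $X$ be a real rational surface. Then $W_{X,L,F}(d,s)=0$ for all $(d,s)$
with $r\ge2$ if and only if $F$ is essential.
\end{thm}

\begin{thm}\label{thm:formula}
Let $X$ be a real rational surface, let $F$ be essential, and write
$W=W_{X,L,F}$.
\begin{enumerate}
\item Adapted classes exist. If $V$ is any of them and $r=1$, then
$$W(d,s)=-2^{s-2}\sum_{\dd(B)=d}(-1)^{(F+[L])\cdot B}\,(V\cdot B)^2\,N_B.$$
\item If $r\le1$, then for every $H\in H^-$
$$(H\cdot d)\,W(d,s)=(-1)^s\sum_T\ \sum_{d_0+\dots+d_s=d}(H\cdot d_0)
\prod_{\{i,j\}\in T}(d_i\cdot d_j)\prod_{i=0}^sW(d_i,0).$$
Here $T$ runs over the trees with vertex set $\{0,\dots,s\}$, and the classes
$d_i\in H^-$ satisfy $c_1\cdot d_0=r+1$ and $c_1\cdot d_i=2$ for $i\ge1$.
\item If $r\le 1$, then $2^s$ divides $W(d,s)$. For every $s\ge0$ and
$r\in\{0,1\}$, there are $X$, $L$, an essential $F$ and $d$ with
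$W(d,s)=(-2)^s$.
\end{enumerate}
\end{thm}

The vanishing also constrains the invariants that do not vanish.

\begin{cor}\label{cor:div}
Let $X$ be a real rational surface with $b\ge2$. If $r\ge2$, then $2^{2b-3}$
divides $W_{X,L,F}(d,s)$ for every $F$.
\end{cor}

Brugall\'e and Puignau \cite[Theorem 1.1]{BP15} proved vanishing for $r\ge2$,
and divisibility by $2^{s-1}$ for $r=1$, when $F$ is joined to $L$ by a chain of
real Lagrangian spheres. Such a class is essential, since it meets the last
sphere of the chain once. In \cite[Theorem 1.2]{BP15} they deduced the same
conclusions for real rational surfaces and for $F$ non-zero in a certain
quotient group. By their computation of this group and Section
\ref{sec:minimal} below, this condition means that $F$ is essential. They needed
one of three further assumptions: $X$ is a del Pezzo surface; or the real
blown-up points lie on $L$ and on at most one other component; or
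$F=[\R X\setminus L]$. Theorem \ref{thm:vanish} removes these assumptions and
proves the converse. Theorem \ref{thm:formula} replaces the congruence by an
exact formula, gives the best exponent, and also treats $r=0$.

The original invariants were studied further by Brugall\'e \cite{Bru20}, who
showed that they do not depend on how the real points are distributed among the
components of $\R X$. The work closest to Theorem \ref{thm:formula} is that of
Finashin and Kharlamov, on del Pezzo surfaces of degree at most $3$ \cite{FK22}
and on conic bundles \cite{FK26}. They consider signed sums of original
invariants over all classes of a given degree or bidegree. For these sums they
prove a formula of the same shape as Theorem \ref{thm:formula}(1), as well as
recursions, which they solve in the del Pezzo case. When $X$ is minimal and
$F=[\R X\setminus L]$, their sums have a single term, so Theorem
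\ref{thm:formula}(1) is theirs in that case. Our formulas hold class by class,
on every real rational surface and for every essential $F$.

\begin{exa}
Let $X$ be the del Pezzo surface of degree $2$ whose real part consists of four
spheres, and let $F$ be the sum of $j$ spheres other than $L$. Summing over the
$56$ exceptional curves gives $W(c_1,0)=2,-2,-6$ for $j=1,2,3$. Cayley's count
of trees then gives
$$W((s+1)c_1,s)=(-2)^s(s+1)^{s-2}\,W(c_1,0)^{s+1}.$$
For $j=3$ this agrees with \cite{FK22}. The case $j=1$ shows that the sign rule
of \cite[Theorem 1.1(2)]{BP15} does not extend verbatim to all $F$.
\end{exa}

\begin{rem}
Kharlamov and Shevchishin \cite{KS21} state that every real rational symplectic
$4$-manifold is deformation equivalent to a real algebraic one. With their
theorem, the three results above hold for all such manifolds. As their paper
postpones the detailed proofs, we do not use it. Note also that the invariants
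with $r=s=0$ are initial data in Theorem \ref{thm:formula}(2); we give no closed
formula for them.
\end{rem}

The proof is an induction on $b$. When $b=2$, we merge the two components by a
surgery and specialize Solomon's equations for the resulting surface. The
inductive step uses Lagrangian spheres disjoint from $L$. Real blow-ups outside
$L$ destroy some of these spheres, and this is the source of the restrictions in
\cite[Theorem 1.2]{BP15}. We overcome this by showing that such a blow-up acts on
the invariants as a square root of the blow-up at a pair of conjugate points.

\medskip
Section \ref{sec:aux} gathers the homological facts and surgery formulas that we
need. Section \ref{sec:two} deals with two components. The induction and the
proofs of the three results occupy Section \ref{sec:rational}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Preliminaries}
Let $X$ be a real rational surface. We regard $F$ as a linear form on
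$H_2(X,L;\Z/2\Z)$. The map $\dd$ extends to a doubling map
$H_2(X,L;\Z)\to H^-$, and a real curve $C$ has class $\dd(\underline C)$. We put
$g(d)=(d^2-c_1\cdot d)/2+1$. By adjunction, all invariants of $d$ vanish if
$g(d)<0$. If $V^2=-2$, we write $s_V(B)=B+(B\cdot V)V$. We have
$N_{-\tau_*B}=N_B$, and $N_{s_V(B)}=N_B$ when $V$ is the class of a Lagrangian
sphere.

Let $\widetilde X$ be the blow-up of $X$ at a real point, with exceptional class
$E$, or at a conjugate pair, with exceptional classes $E_1,E_2$. We pull $F$
back to $\widetilde X$. For $d\in H^-(X)$ we have
\begin{equation}\label{eq:blowup}
\begin{gathered}
W_{\widetilde X}(d,s)=W_X(d,s),\qquad
W_{\widetilde X}(d-E_1-E_2,s)=W_X(d,s+1),\\
W_{\widetilde X}(d-E,s)=W_X(d,s)\quad\text{if the point lies in $L$ and } r\ge1.
\end{gathered}
\end{equation}
These standard identities (see \cite{DH18}) come from taking strict transforms,
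which changes neither $m(C)$ nor $F\cdot\underline C$.

Since $H_2(X;\Z)$ is unimodular, $(1+\tau_*)H_2(X;\Z)=2(H^+)^*$. Moreover $H^+$
is even, being orthogonal to $c_1$. So the intersection form induces a
non-degenerate alternating form on the $\Z/2\Z$-vector space
$$\HH=H^+/(1+\tau_*)H_2(X;\Z).$$
A $\tau$-invariant class $c$ modulo $2$ gives a linear form $a\mapsto c\cdot a$
on $\HH$, hence an element $\cl c\in\HH$. Thus $F$ is essential if and only if
$\cl F\neq0$.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item The elements of $\HH$ of the form $\cl F$ are exactly those of
$\cl L^\perp$.
\item If $\cl F=\cl{F'}$, there is a homomorphism $\chi$ from the image of $\dd$
to $\{\pm1\}$ such that $(-1)^{(F-F')\cdot\beta}=\chi(\dd\beta)$ for all
$\beta\in H_2(X,L;\Z)$. In particular $W_{X,L,F}(d,s)=\pm W_{X,L,F'}(d,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lift the mod $2$ fundamental cycle of $L$ to an integral chain
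$\widetilde L$ in $L$. Its boundary is twice a cycle, so
$\partial\widetilde L=2\partial\delta$ for some chain $\delta$ in $X$. The cycle
$\ell=\widetilde L-\delta-\tau\delta$ lies in $H^+$. Modulo $2$ it differs from
$[L]$ by $\dd(\delta)\in H^-$, so it represents $\cl L$. As $F$ is invariant and
disjoint from $L$, we get $F\cdot\ell=0$.

Conversely, if $a\in H^+$ and $a\cdot[L]=0$, then $a$ modulo $2$ lifts to a class
$F\in H_2(X\setminus L;\Z/2\Z)$. This class is invariant, because
$F\cdot(\beta+\tau_*\beta)=a\cdot\dd\beta=0$ for all $\beta$.

(2) Suppose that $\dd\beta=0$. For a real algebraic curve $D$ we have
$\partial\beta\cdot[\R D]=\dd\beta\cdot[D]=0$ modulo $2$. The classes $[\R D]$
span $H_1(\R X;\Z/2\Z)$ \cite{Sil89}, so $\partial\beta=2\partial\delta$ for
some $\delta\in H_2(X,L;\Z)$. Then $\beta-\delta-\tau_*\delta$ comes from an
absolute class $a$ with $\dd(a)=0$, that is $a\in H^+$. Hence
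$(F-F')\cdot\beta=(F-F')\cdot a=0$.
\end{proof}

\subsection{Minimal models}\label{sec:minimal}
Up to deformation, $X$ is the blow-up of a minimal surface at distinct real
points and conjugate pairs. If $b=1$, the minimal surface is the plane, the
quadric ellipsoid or a Hirzebruch surface. If $b\ge2$, it belongs to one of the
following deformation classes \cite{Kol97,DK02}:
\begin{itemize}
\item[(a)] the conic bundle
$y^2+z^2=\prod_{j=1}^b(u-jv)^2-\varepsilon P(u,v)$, with $b$ spheres;
\item[(b)] the del Pezzo surface
$w^2=-(x^2+2y^2-z^2)(2x^2+y^2-z^2)-\varepsilon P(x,y,z)$ of degree $2$, with
four spheres;
\item[(c)] the del Pezzo surface
$w^2=-z(z-x^2+3y^2)(z+3x^2-y^2)-\varepsilon P(x,y)$ of degree $1$, with four
spheres and one $\R P^2$.
\end{itemize}
For $\varepsilon=0$ these surfaces have $b$, $4$ and $6$ nodes, all real. We take
$\varepsilon>0$ small and $P$ a real form of the appropriate degree that is
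positive at the nodes. The vanishing cycles are then disjoint $\tau$-invariant
Lagrangian spheres. Each meets $\R X$ transversely at two points, which lie on
different components. We call these spheres \emph{bridges}.

The components and the bridges are the vertices and edges of a connected graph
$\Gamma$. In cases (a) and (b), $\Gamma$ is a cycle. In case (c) it is a cycle
through the four spheres, with $\R P^2$ joined to two opposite ones. We always
blow up away from the bridges.

Let $R$ be the lattice $H^+$ of the minimal model. In the three cases it is the
orthogonal complement of $c_1$ and the fibre class, of $c_1$, and of $c_1$. So
it is the negative definite root lattice $D_{2b}$, $E_7$, $E_8$ respectively.
The numbers $N_B$ of $X$ are invariant under its Weyl group \cite{GP98}. The
lattice $H^+(X)$ is the orthogonal sum of $R$ and of one class
$E_1-E_2=(1+\tau_*)E_1$ for each blown-up pair. Therefore
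$$\HH=R/2R^*,\qquad \dim\HH=2b-2.$$
These two equalities also hold when $b=1$, so in that case no class is
essential. If $b\ge2$, then $\cl L\ne0$, because some bridge meets $L$ once.

For an adapted class $V$ and $r=1$, let $\varphi(d,s)$ denote the right-hand
side of the formula in Theorem \ref{thm:formula}(1).

\begin{lemma}\label{lem:indep}
The number $\varphi(d,s)$ does not depend on the adapted class $V$.
\end{lemma}
\begin{proof}
Adapted classes are non-zero in $\HH$, so they are roots of $R$. Let $G\in R$
represent $\cl F+\cl L$, and let $R_G$ be the system of roots $\rho$ with
$\rho\cdot G$ even. The adapted classes are the $V\in R_G$ with $V\cdot[L]=1$.
Reflections in $R_G$ preserve $\dd(B)$, $N_B$ and the parity of $(F+[L])\cdot B$.
So it is enough to show that all adapted classes lie in one irreducible
component of $R_G$. By Lemma \ref{lem:classes}, $G\cdot[L]=0$.

If $R=D_{2b}$, choose standard coordinates in which $\cl L$ is the class of the
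root $e_1-e_2$. Then $G_1\equiv G_2$ modulo $2$. Put
$I=\{i\mid G_i\equiv G_1\}$. The adapted classes are the roots $\pm e_i\pm e_j$
with $i\in\{1,2\}$ and $j\in I\setminus\{1,2\}$. If there are any, they lie in
the system $D_{|I|}$ with $|I|\ge3$, which is irreducible.

If $R=E_7$ or $E_8$, then $R_G$ is irreducible unless $G$ is congruent modulo
$2R^*$ to a root $\rho$. In that case $R_G$ is $A_1\times D_6$ or
$A_1\times E_7$, with $A_1=\{\pm\rho\}$, and $\rho$ is not adapted because
$\rho\cdot[L]=0$.
\end{proof}

\subsection{Lagrangian spheres disjoint from $L$}
Let $\Sigma\subset X$ be a Lagrangian sphere preserved by $\tau$ together with
its orientation. Replacing the local model $x^2+y^2\pm z^2=t$ of $\Sigma$ by
$x^2+y^2\pm z^2=-t$ gives the \emph{surgery} $X_-$ of $X$ along $\Sigma$
\cite[Section 2.2]{Bru18}. It has the same homology and Gromov--Witten invariants
as $X$, and its real structure acts by $s_\Sigma\circ\tau_*$. If $\Sigma$ is a
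bridge, $X_-$ is obtained by changing the sign of $P$ at the corresponding node.
It is then a real rational surface with $b-1$ components.

The next proposition is a homological form of \cite[Corollary 2.6]{BP15} and of
the main formula of \cite{Bru18}. We include the short proof, which works for
any compact real symplectic $4$-manifold.

\begin{prop}\label{prop:surgery}
Suppose that $\Sigma\cap L=\emptyset$, and let $d\in H^-(X)$.
\begin{enumerate}
\item If $F\cdot\Sigma=1$, then $W_{X,L,F}(d,s)=W_{X,L,F+\Sigma}(d,s)$.
\item If $F\cdot\Sigma=0$, then $F$ is also invariant in $X_-$, and for
$\epsilon\in\{0,1\}$
$$W_{X,L,F+\epsilon\Sigma}(d,s)=
\sum_{k\in\Z}(-1)^{\epsilon k}\,W_{X_-,L,F}(d+k\Sigma,s).$$
The terms of this sum are even in $k$. Moreover $W_{X_-,L,F}(d',s)=0$ whenever
$d'\cdot\Sigma$ is odd.
\end{enumerate}
\end{prop}
\begin{proof}
Both $X$ and $X_-$ are real smoothings of $Z\cup_EQ$, where $Q$ is a quadric and
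$E\subset Z$ is a symplectic sphere of class $\Sigma$. Only the real structure of
$Q$ differs. Put all constraints in $Z$. By \cite[Proposition 3.7(1) and
Corollary 3.8]{BP15}, each limit curve consists of an irreducible curve
$C\subset Z$ transverse to $E$, with a line of $Q$ attached at each point of
$C\cap E$. Every choice of rulings for these lines has a unique smoothing, and no
node is created near $E$.

If the smoothing is real with real part in $L$, the same holds for $C$, so
$C\cap E$ has no real point. Let $\beta$ be the class of a half of $C$. This
half meets $E$ in $n=\beta\cdot\Sigma$ points. For either real structure of $Q$,
the rulings at these $n$ points can be chosen freely, and they determine the
others. So for $0\le j\le n$, the curve $C$ yields, in both $X$ and $X_-$,
exactly $\binom nj$ real curves with a half of class $\beta+j\Sigma$. Each has
$m(C)$ solitary nodes in $L$. Their class is $d=\dd\beta$ in $X$ and
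$d+(2j-n)\Sigma$ in $X_-$.

If $F\cdot\Sigma=1$, the contributions of $C$ in $X$ cancel unless $n=0$. In that
case $\Sigma\cdot\beta=0$, which gives (1). For (2), put $k=2j-n$ and note that
$\Sigma\cdot(\beta+j\Sigma)=-k$.
\end{proof}

\section{Surfaces with two real components}\label{sec:two}

For $r\le1$, $s\ge1$ and $H\in H^-$, consider the recursion
\begin{equation}\label{eq:rec}
(H\cdot d)\,W(d,s)+\sum\binom{s-1}{s_1}(d_1\cdot d_2)(H\cdot d_2)\,
W(d_1,s_1)\,W(d_2,s_2)=0.
\end{equation}
The sum is over $d_1+d_2=d$ and $s_1+s_2=s-1$ with $c_1\cdot d_1=2s_1+2$. We say
that $(X,L,F)$ is \emph{good} if an adapted class exists, $W=0$ for $r\ge2$,
$W=\varphi$ for $r=1$, and \eqref{eq:rec} holds for all $H$. By Lemma
\ref{lem:classes}(2), goodness depends on $F$ only through $\cl F$.

Let $X_4$ be the surface (a) with $b=2$. It is a del Pezzo surface of degree
$4$. The lattice $H^-(X_4)$ is generated by the fibre classes $f_1,f_2$ of two
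conic bundles, with $f_1\cdot f_2=2$ and $c_1=f_1+f_2$.

\begin{prop}\label{prop:two}
Let $X$ be a blow-up of $X_4$ at conjugate pairs and at points of $L$. If $F$ is
essential, then $(X,L,F)$ is good.
\end{prop}

Let $L'$ be the other component of $\R X$. Since $\dim\cl L^\perp=1$, we may take
$F=[L']$. Then $W$ is the original invariant, and
$(F+[L])\cdot B=B\cdot\tau_*B$ modulo $2$. A bridge $V$ is adapted. Let $Y$ be
the surgery along $V$. Its real part is connected, and we write $W_Y$ for its
original invariants.

By \cite[Theorem 2.1]{Bru20}, for any distribution of the $r$ real points between
$L$ and $L'$, the signed count of all real rational curves of class $d$ in $X$
through the constraints equals
\begin{equation}\label{eq:bru}
\sum_{k\in\Z}(-1)^k\,W_Y(d+kV,s).
\end{equation}
The terms are even in $k$, by invariance under the Dehn twist along $V$
\cite{Bru18}. If $r\ge2$, we can put points on both components, so $W(d,s)=0$.
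This argument is Brugall\'e's. If $r=0$, the real part of each curve is
one-sided, so it cannot lie in the sphere $L'$. Thus \eqref{eq:bru} equals
$W(d,s)$ in all cases.

\subsection{Solomon's equations}
Let $\Lambda$ be the ring of series $\sum_{d\in H^-(Y)}c_d(x,t)q^d$, with
$c_d\in\Q[x,t]$, having finitely many terms below any given symplectic area. We
use a symplectic form for which $V$ is Lagrangian. The ring $\Lambda$ is an
integral domain. In this subsection $\tau$ and $\dd$ refer to $Y$. With
$n=c_1\cdot B-1$, set
$$\Omega=\sum_{d,s}W_Y(d,s)\,q^d\,\frac{x^r}{r!}\frac{t^s}{s!},\qquad
\Phi=-\frac18\sum_B(-1)^{B\cdot\tau_*B}N_B\,q^{\dd(B)}\frac{(2t)^n}{n!}.$$
Subscripts denote derivatives, where $\partial_Hq^d=(H\cdot d)q^d$ for
$H\in H^-(Y)$ and $\partial_\pt=\partial_t$. The gradient
$\nabla f\in H^-(Y)\otimes\Lambda$ is defined by $H\cdot\nabla f=f_H$.

Let $\mathcal A$ be the free $\Lambda$-module generated by $1$, $H^-(Y)$ and
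$\pt$. Consider the big quantum product of $Y$ at the point $2t\,\pt$, with $B$
weighted by $(-1)^{B\cdot\tau_*B}q^{\dd(B)}$. As $B$ and $-\tau_*B$ have the
same weight, this product restricts to a commutative associative product on
$\mathcal A$ with unit $1$. For $\alpha,\beta\in H^-(Y)\cup\{\pt\}$ it reads
$$\alpha*\beta=(\alpha\cdot\beta)\,\pt-\nabla\Phi_{\alpha\beta}
-\Phi_{\alpha\beta t}\,1,$$
where $\pt\cdot\beta=0$. Define a linear form $\lambda$ and a symmetric bilinear
form $\mu$ on $\mathcal A$ by
$$\lambda(1)=1,\quad\lambda(\alpha)=\Omega_{\alpha x},\quad
\mu(1,\cdot)=0,\quad \mu(\alpha,\beta)=\Omega_{\alpha\beta}.$$
Put
\begin{align*}
\mathsf A(\alpha,\beta)&=\lambda(\alpha*\beta)-\lambda(\alpha)\lambda(\beta)
+\Omega_{xx}\,\mu(\alpha,\beta),\\
\mathsf B(\alpha;\beta,\gamma)&=\mu(\alpha*\beta,\gamma)
+\mu(\alpha,\beta)\lambda(\gamma)-\mu(\alpha*\gamma,\beta)
-\mu(\alpha,\gamma)\lambda(\beta).
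\end{align*}
Solomon's relations were proved by Chen \cite{Che22}, and are stated with
Welschinger's signs in \cite[Theorem 1]{CZ21}. The two formulas of that theorem
are, coefficient by coefficient,
\begin{equation}\label{eq:solomon}
\mathsf A(H_1,H_2)=0\quad\text{and}\quad\mathsf B(H_1;H_2,\pt)=0
\qquad\text{for all }H_1,H_2\in H^-(Y).
\end{equation}
(The sign $(-1)^{n+\dd(B)^2/2}$ used there equals $-(-1)^{B\cdot\tau_*B}$.)

We also need the relation with three divisors. It appears in \cite{Che22} with
different sign conventions, so we derive it from \eqref{eq:solomon}. The argument
is of a kind familiar from the theory of open WDVV equations, see \cite{Alc17}.

\begin{lemma}\label{lem:three}
We have $\mathsf B(H_1;H_2,H_3)=0$ for all $H_1,H_2,H_3\in H^-(Y)$.
\end{lemma}
\begin{proof}
For $\alpha,\beta,\gamma\in H^-(Y)\cup\{\pt\}$, differentiation gives
$$\partial_\gamma\mathsf A(\alpha,\beta)-\partial_\beta\mathsf A(\alpha,\gamma)
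=\partial_x\mathsf B(\alpha;\beta,\gamma).$$
Taking $(H_1,H_2,\pt)$ shows that $\partial_{H_2}\mathsf A(H_1,\pt)=0$ for all
$H_2$. Since $\mathsf A(H_1,\pt)$ has no term in $q^0$, it vanishes. Hence
$\mathsf A(\cdot,H)=0$ on $\mathcal A$ for every $H\in H^-(Y)$. By associativity,
$$\Omega_{xx}\,\mathsf B(\alpha;\beta,\gamma)=\mathsf A(\alpha*\beta,\gamma)
+\mathsf A(\alpha,\beta)\lambda(\gamma)-\mathsf A(\alpha*\gamma,\beta)
-\mathsf A(\alpha,\gamma)\lambda(\beta),$$
and the right-hand side vanishes on $(H_1,H_2,H_3)$. Finally $\Omega_{xx}\ne0$:
the surface $Y$ is a blow-up of the ellipsoid, and a plane section contributes
$1$ with $r=3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}
The fixed circle of $V$ separates $\R Y$, so the class of a real curve in $Y$ has
even intersection with $V$. The same is true of the classes $\dd(B)$. Hence all
exponents in $\Omega$ and $\Phi$ have the form $d+kV$ with $d\in H^-(X)$ and
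$k\in\Z$.

We apply the ring homomorphism $q^{d+kV}\mapsto(-1)^kq^d$, denoted by a bar. Both
$\Omega$ and $\Phi$ are even in $k$, so any derivative containing $\partial_V$ an
odd number of times is sent to $0$. By \eqref{eq:bru} and the vanishing for
$r\ge2$,
$$\overline\Omega=v+xu,$$
where $v$ and $u$ are the generating series of $W$ for $r=0$ and $r=1$. Write
$\varphi=\sum\varphi(d,s)q^dt^s/s!$. The real structures of $Y$ and $X$ act on
$B$ in ways that differ by $(B\cdot V)V$, and this gives
$\overline{\Phi_{VV}}=2\varphi$. Put $\psi=\overline{\Omega_{VV}}$ and
$w=u-\varphi$.

From now on $\tau$, $\dd$ and $\nabla$ refer to $X$. The gradient of $f$ in $Y$
is $\nabla f-\frac12f_VV$. For $H\in H^-(X)$, the equations $\mathsf A(V,V)=0$
and $\mathsf B(V;V,H)=0$ therefore become
\begin{gather}
u_t+\varphi_t+\nabla\varphi\cdot\nabla u=0,\label{eq:A}\\
2\left(\overline\Omega_{tH}+\nabla\varphi\cdot\nabla\overline\Omega_H\right)
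=\psi\,w_H.\label{eq:B}
\end{gather}

A third equation comes from the quantum product of $X$, taken at $2t\,\pt$ with
weights $(-1)^{B\cdot\tau_*B}q^{\dd(B)}$. Let $V'$ be a root of $R=D_4$
orthogonal to $V$. The Weyl group is transitive on roots. Using also the
symmetries $B\mapsto-\tau_*B$ and $s_V$, we get
$$V*V=V'*V'=-2(\pt+\nabla\varphi+\varphi_t\,1),\qquad V*V'=0.$$
The Poincar\'e pairing satisfies $(V*V,V'*V')=(V*V',V*V')$, so
\begin{equation}\label{eq:C}
2\varphi_t+\nabla\varphi\cdot\nabla\varphi=0.
\end{equation}
Let $\psi_1$ be the coefficient of $x$ in $\psi$. Differentiate \eqref{eq:A} and
\eqref{eq:C} along $H$, and combine them with the coefficient of $x$ in
\eqref{eq:B}. This gives
\begin{equation}\label{eq:D}
2\,\nabla\varphi_H\cdot\nabla w+\psi_1w_H=0.
\end{equation}

We claim that $w=0$. Let $d=a_1f_1+a_2f_2-\sum m_iE_i$ be an exponent of $u$,
$\varphi$ or $\psi_1$. Then either some $d+kV$ is the class of a rational curve
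with $c_1\cdot d\ge2$, or $d=\dd(B)$ with $N_B\neq0$ and $V\cdot B\neq0$. By
positivity of intersections, all $a_j$ and $m_i$ are non-negative. Since
$$2(a_1+a_2)-\sum m_i=c_1\cdot d\ge2,$$
we have $a_1+a_2\ge1$, with equality only for $d=f_1$ and $d=f_2$.

Suppose that $a_2=0$. Then the curve lies in a fibre of the ruling of class
$f_1$. Either it is a whole fibre and $k=0$, or $B$ is one of the eight
components of the singular fibres of $X_4$. In both cases $d=f_1$. Exactly four
of these eight components satisfy $V\cdot B=\pm1$, the others satisfy
$V\cdot B=0$, and $B\cdot\tau_*B$ is odd for all of them. So the coefficients of
$q^{f_1}$ in $u$, $\varphi$ and $\psi_1$ are $1$, $1$ and $0$. In particular
every exponent of $w$ has $a_2>0$.

If $w\neq0$, take a non-zero term $w_dq^d$ for which $(a_1+a_2,a_2)$ is
lexicographically minimal. For $H=f_2$, the coefficient of $q^{d+f_1}$ in
\eqref{eq:D} is
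$$2(f_2\cdot f_1)(f_1\cdot d)\,w_d=8a_2w_d\neq0,$$
a contradiction. Hence $u=\varphi$. Equation \eqref{eq:B} now reads
$\overline\Omega_{tH}+\nabla u\cdot\nabla\overline\Omega_H=0$, which is
\eqref{eq:rec}. \qed

\section{Arbitrary real rational surfaces}\label{sec:rational}

\subsection{Surgeries and real blow-ups}
Suppose that an adapted class $V$ is given. Let $D(d,s)$ be $W(d,s)$ if $r\ge2$,
and $W(d,s)-\varphi(d,s)$ if $r=1$. Let $D_H(d,s)$ be the left-hand side of
\eqref{eq:rec}. Both are set to $0$ outside these ranges. Thus $(X,L,F)$ is good
exactly when $D$ and all the $D_H$ vanish.

\begin{lemma}\label{lem:defect}
Let $\Sigma$ be as in Proposition \ref{prop:surgery}.
\begin{enumerate}
\item If $F\cdot\Sigma=1$, then $(X,L,F)$ is good if and only if
$(X,L,F+\Sigma)$ is good.
\item Suppose that $F\cdot\Sigma=0$, that $X_-$ is a real rational surface, and
that $V$ is adapted in $X_-$. Then $V$ is adapted in $X$. For $d,H\in H^-(X)$ and
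$\Delta=D$ or $D_H$, we have
$$\Delta_X(d,s)=\sum_{k\in\Z}\Delta_{X_-}(d+k\Sigma,s).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The invariants $W$ are the same for both classes. The reflection $s_\Sigma$
sends classes adapted to $(L,F)$ to classes adapted to $(L,F+\Sigma)$. It
preserves $\dd(B)$ and $N_B$, and
$(F+\Sigma+[L])\cdot s_\Sigma(B)=(F+[L])\cdot B$ modulo $2$. So $\varphi$ is
unchanged too.

(2) We have $H^+(X_-)=H^+(X)\cap\Sigma^\perp$, so $V$ is adapted in $X$. The
formula holds for $W$ by Proposition \ref{prop:surgery}(2). It holds for
$\varphi$ because the double of $B$ in $X_-$ is $\dd(B)-(B\cdot\Sigma)\Sigma$.

In the quadratic part of $D_H$ for $X_-$, the only classes that contribute are
$d_i+k_i\Sigma$ with $d_i\in H^-(X)$ and $k_i\in\Z$. Their intersection number is
$d_1\cdot d_2-2k_1k_2$, and $H\cdot\Sigma=c_1\cdot\Sigma=0$. The term $k_1k_2$
sums to $0$ by evenness in $k_1$. What remains is the quadratic part for $X$.
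\end{proof}

Fix a component $K\neq L$ of $\R X$. Let $X_{k,l}$ be the blow-up of $X$ at $k$
points of $K$ and at $l$ conjugate pairs, with $F$ pulled back.

\begin{lemma}\label{lem:sqrt}
If $(X_{0,l},L,F)$ is good for every $l\ge0$, then $(X_{1,0},L,F)$ is good.
\end{lemma}
\begin{proof}
A class adapted in $X$ is adapted in every $X_{k,l}$. Fix $d,H_0\in H^-(X)$,
$s\ge0$ and $c\in\Z$. On each $X_{k,l}$, let $H$ be $H_0$ plus $c$ times the sum
of all the new exceptional classes. Let $\Delta$ be $D$ or $D_H$.

Let $E$ be the exceptional curve over a point of $K$. A real curve with real part
in $L$ meets $E$ in an even number of points. Likewise
$\dd(B)\cdot E=2B\cdot E\ge0$ if $N_B\ne0$ and $V\cdot B\ne0$. So $\Delta$
vanishes on a class unless its intersection with $E$ is even and non-negative.
By \eqref{eq:blowup}, $\Delta$ is unchanged when we add a blown-up point of
multiplicity $0$. By deformation invariance, it is symmetric in the points of
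$K$. We can therefore define a linear form $\theta$ on the polynomial ring
$\Q[x_1,x_2,\dots]$ by
$$\theta(x_{m_1}\cdots x_{m_k})=
\Delta_{X_{k,0}}\Big(d-\sum_i2m_iE_i,\ s\Big),$$
and this formula remains valid for $m_i\geq 0$ if we put $x_0=1$.

When two conjugate blown-up points collide on $K$ and become real, the surface
undergoes a surgery along a sphere of class $E_1-E_2$ disjoint from $L$ (compare
\cite[Proposition 2.3]{Bru20}). This class is orthogonal to $F$, $V$ and $H$. Put
$$y_m=\sum_{i=0}^mx_ix_{m-i}.$$
Applying Lemma \ref{lem:defect}(2) to each of the $l$ pairs gives
$$\theta(y_{m_1}\cdots y_{m_l})=
\Delta_{X_{0,l}}\Big(d-\sum_im_i(E_{2i-1}+E_{2i}),\ s\Big)=0.$$
Now $y_m-2x_m$ is a polynomial in $x_1,\dots,x_{m-1}$. Hence the $y_m$ generate
$\Q[x_1,x_2,\dots]$, and $\theta=0$. In particular $\theta(x_m)=0$ for all
$m\ge0$. As $d$, $s$, $H_0$ and $c$ are arbitrary, the lemma follows.
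\end{proof}

\subsection{The induction}
\begin{prop}\label{prop:good}
If $X$ is a real rational surface and $F$ is essential, then $(X,L,F)$ is good.
\end{prop}
\begin{proof}
We argue by induction on $b\ge2$. Blowing up a point outside $L$ changes neither
$\HH$ nor $\cl L$. By Lemma \ref{lem:classes}(1), every $\cl F$ on such a blow-up
is represented by a pulled-back class. Using Lemma \ref{lem:sqrt} repeatedly, we
may thus assume that $X$ is obtained from its minimal model by blowing up only
conjugate pairs and points of $L$. The case $b=2$ is then Proposition
\ref{prop:two}.

Let $b\ge3$. In each of the graphs $\Gamma$ there are two spheres $S,S'\ne L$
joined by a bridge $\Sigma$. These three Lagrangian spheres are disjoint from
$L$. By Lemma \ref{lem:defect}(1), we may add any of them to $F$ when it has odd
intersection with $F$. Such a move keeps $F$ essential. We use these moves to
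arrange that
$$F\cdot\Sigma=0\qquad\text{and}\qquad\cl F\neq\cl\Sigma.$$
If $F\cdot\Sigma=1$, we first add $\Sigma$ if necessary, so that $F\cdot S=1$,
and then add $S$. This gives $F\cdot\Sigma=0$. If now $\cl F=\cl\Sigma$, we add
$S$ and then $S'$. This keeps $F\cdot\Sigma=0$. It changes $\cl F$, because some
bridge has exactly one end on $S\cup S'$, so that $\cl S+\cl{S'}\ne0$.

Since $\cl F\notin\{0,\cl\Sigma\}$, there is $a\in H^+$ with $F\cdot a=1$ and
$a\cdot\Sigma$ even. The class $a+\frac12(a\cdot\Sigma)\Sigma$ lies in
$H^+(X_-)$, where $X_-$ is the surgery along $\Sigma$. So $F$ is essential in
$X_-$, which has $b-1$ components. By induction $(X_-,L,F)$ is good. By Lemmas
\ref{lem:defect}(2) and \ref{lem:indep}, so is $(X,L,F)$.
\end{proof}

This proves Theorem \ref{thm:formula}(1) and the ``if'' part of Theorem
\ref{thm:vanish}.

\subsection{Proof of Theorem \ref{thm:formula}(2) and (3)}
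Let $T^H(d,s)$ be the right-hand side in (2). For $r=1$, let $T(d,s)$ be the same
sum without the factor $H\cdot d_0$. By symmetry of the vertices,
$(s+1)T^H(d,s)=(H\cdot d)\,T(d,s)$ when $r=1$.

Removing one of the $s$ edges of a tree leaves a tree on $s_2+1$ vertices
containing $0$ and a tree on the other $s_1+1$ vertices. Summing over all edges
that could join these two trees gives the intersection number of their total
classes. Hence
$$s\,T^H(d,s)=-\sum\binom s{s_1+1}(d_1\cdot d_2)\,T(d_1,s_1)\,T^H(d_2,s_2),$$
with the same range of summation as in \eqref{eq:rec}. By induction on $s$, we
have $T(d_1,s_1)=(s_1+1)W(d_1,s_1)$ and
$T^H(d_2,s_2)=(H\cdot d_2)W(d_2,s_2)$. Since
$(s_1+1)\binom s{s_1+1}=s\binom{s-1}{s_1}$, comparison with \eqref{eq:rec} proves
(2).

For (3), let first $r=1$. The terms of the sum in (1) are invariant under the
commuting involutions $s_V$ and $B\mapsto-\tau_*B$. If $V\cdot B$ is even, the
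term is divisible by $4$. If $V\cdot B$ is odd, neither involution fixes $B$.
Their product does not fix $B$ either: otherwise
$(1+\tau_*)B=-(V\cdot B)V$, which contradicts $F\cdot V=1$. So the orbit of $B$
has four elements. The sum is therefore divisible by $4$, and $2^s$ divides
$W(d,s)$.

Let now $r=0$, and take $H=c_1$ in \eqref{eq:rec}. Then $H\cdot d$ is odd. If
$W(d_1,s_1)\neq0$, then $d_1=\dd(B)$ for some $B$ by (1), so
$d_1\cdot d_2=2B\cdot d_2$ is even. The divisibility follows by induction on $s$.

Finally take $X=X_4$, $F=[L']$, $d=sf_1+f_2$ and $H=f_1$. The only non-zero term
of the sum in \eqref{eq:rec} has $d_1=f_1$. Thus $W(d,s)=-2W(d-f_1,s-1)$, and so
$W(d,s)=(-2)^s$. Blowing up a point of $L$ and using \eqref{eq:blowup} gives the
same value with $r=0$. \qed

\subsection{Proof of Corollary \ref{cor:div}}
By Lemma \ref{lem:classes}(1), there is a group $\mathcal K$ of invariant classes
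mapping isomorphically onto $\cl L^\perp$. It has order $2^{2b-3}$, and its
non-zero elements are essential. So for $r\ge2$
$$W_{X,L,0}(d,s)=\sum_{F\in\mathcal K}W_{X,L,F}(d,s).$$
Each curve contributes $0$ or $\pm|\mathcal K|$ to the right-hand side. Every
$W_{X,L,F}(d,s)$ is $0$ or $\pm W_{X,L,0}(d,s)$, and the corollary follows. \qed

\subsection{End of the proof of Theorem \ref{thm:vanish}}
By Lemma \ref{lem:classes}(2), it remains to find $(d,s)$ with $r\ge2$ and
$W_{X,L,0}(d,s)\ne0$. By \eqref{eq:blowup} we may assume that $X$ is minimal. If
$b=1$, then up to deformation and blow-down $X$ is the plane or a quadric, and we
take a line or a plane section. Let $b\ge2$.

Let $\Sigma_1,\dots,\Sigma_m$ be disjoint spheres as in Proposition
\ref{prop:surgery} whose classes in $\HH$ are independent. Let $X'$ be the
surgery along all of them. Apply Proposition \ref{prop:surgery}(2) repeatedly to
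$F=\sum_{i\in I}\Sigma_i$, and sum over the subsets $I$ with signs $(-1)^{|I|}$.
For $r\ge2$, only $I=\emptyset$ contributes on the side of $X$, so
$$W_{X,L,0}(d,s)=2^m\sum_{k_1,\dots,k_m\text{ odd}}
W_{X',L,0}\Big(d+\sum k_i\Sigma_i,\ s\Big).$$
We have $g(d+\sum k_i\Sigma_i)=g(d)-\sum k_i^2$. If $g(d)<m+8$, only $k_i=\pm1$
can contribute, and
\begin{equation}\label{eq:four}
W_{X,L,0}(d,s)=4^m\,W_{X',L,0}(e,s),\qquad e=d+\sum\Sigma_i.
\end{equation}

\emph{Case 1: all components other than $L$ are spheres.} Take these $m=b-1$
spheres as the $\Sigma_i$. They are independent in $\HH$ because $\Gamma$ is
connected. Take $s=0$. In cases (a), (b) and (c) take respectively
$$d=c_1+(b-2)f,\qquad d=2c_1,\qquad d=3c_1,$$
where $f$ is the fibre class. Then $r=3,3,2$ and $g(e)=0$. We show that $N_e=1$.
The unique curve through real constraints is then real and embedded, so
$W_{X,L,0}(d,0)=4^{b-1}$.

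In case (a), each $\Sigma_i$ is a difference of components of two singular
fibres. So $2b-2$ of the singular fibres have a component $E$ with $e\cdot E=0$,
and the remaining two have a component with $e\cdot E=1$. Contracting these
components turns $e$ into a class of square $4$ and of degree $2$ on the fibres.
This is the class of a plane conic or of a curve of bidegree $(2,1)$, so $N_e=1$.

In cases (b) and (c), an exceptional class $E$ has $d\cdot E=2$ and $3$
respectively. Its projection $E_+\in R^*$ has square $-3/2$ and $-2$. By the
Cauchy--Schwarz inequality, $e\cdot E\ge-1$, with equality only if
$\sum\Sigma_i=2E_+$. Independence in $\HH$ excludes this. So $e$ is a nef class
of genus $0$ and positive square on a del Pezzo surface, and $N_e=1$.

\emph{Case 2: $X$ is of type (c) and $L$ is a sphere.} Let $\Sigma_1,\Sigma_2,
\Sigma_3$ be the edges of a spanning tree of $\Gamma\setminus\{L\}$. They are
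independent in $\HH$, since any non-empty set of these edges has a vertex of
valence one. Take $d=4c_1$ and $s=0$, so that $r=3$ and $g(d)=7$.

The surface $X'$ has degree $1$ and real part $L\sqcup\R P^2$. Hence it is the
blow-up of $X_4$ at a point of $L'$, with class $E$, and at a conjugate pair,
with classes $E_1,E_2$. Put $c=c_1(X_4)$. The orthogonal complement of $c_1$ in
$H^-(X')$ is $\bigoplus\Z\Sigma_i$, and its vectors of square $-6$ are
$\pm\Sigma_1\pm\Sigma_2\pm\Sigma_3$. One such vector is
$2c-2E-E_1-E_2-4c_1$. So we may take $e=2c-2E-E_1-E_2$. By \eqref{eq:blowup} and
Proposition \ref{prop:surgery}(2), used as in the identity $y_1=2x_1$ of Lemma
\ref{lem:sqrt},
$$W_{X',L,0}(e,0)=\tfrac12\,W_{X_4,L,0}(2c,2).$$

Now apply \eqref{eq:four} to $X_4$ and the sphere $L'$, noting that $g(2c)=5$.
The surgery is the ellipsoid blown up at two conjugate pairs. Let $h$ be the
class of a plane section and $E'$ the sum of the four exceptional classes. The
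only anti-invariant classes of square $-2$ orthogonal to $c_1$ are
$\pm(h-E')$, and $2c=4h-2E'$. So \eqref{eq:four} involves the class $3h-E'$. By
\eqref{eq:blowup}, $W_{X_4,L,0}(2c,2)$ is four times the invariant of the
ellipsoid in class $3h$ with $r=3$. This invariant equals $16$
\cite[Corollaire 3.18]{Wel07}, see also \cite{CZ21}. Hence
$W_{X,L,0}(4c_1,0)=4^3\cdot32\ne0$. \qed

\begin{thebibliography}{Wel07}

\bibitem[Alc17]{Alc17}
A.~Alcolado, \emph{Extended Frobenius manifolds and the open WDVV equations},
Ph.D. thesis, McGill University, 2017.

\bibitem[BP15]{BP15}
E.~Brugall\'e and N.~Puignau, On Welschinger invariants of symplectic
4-manifolds, \emph{Comment. Math. Helv.} 90 (2015), 905--938.

\bibitem[Bru18]{Bru18}
E.~Brugall\'e, Surgery of real symplectic fourfolds and Welschinger invariants,
\emph{J. Singul.} 17 (2018); arXiv:1601.05708.

\bibitem[Bru20]{Bru20}
E.~Brugall\'e, On the invariance of Welschinger invariants,
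\emph{Algebra i Analiz} 32 (2020); arXiv:1811.06891.

\bibitem[Che22]{Che22}
X.~Chen, Steenrod pseudocycles, lifted cobordisms, and Solomon's relations for
Welschinger invariants, \emph{Geom. Funct. Anal.} 32 (2022); arXiv:1809.08919.

\bibitem[CZ21]{CZ21}
X.~Chen and A.~Zinger, WDVV-type relations for Welschinger's invariants:
applications, \emph{Kyoto J. Math.} 61 (2021); arXiv:1809.08938.

\bibitem[DH18]{DH18}
Y.~Ding and J.~Hu, Welschinger invariants of blow-ups of symplectic
4-manifolds, \emph{Rocky Mountain J. Math.} 48 (2018).

\bibitem[DK02]{DK02}
A.~Degtyarev and V.~Kharlamov, Real rational surfaces are quasi-simple,
\emph{J. Reine Angew. Math.} 551 (2002), 87--99.

\bibitem[FK22]{FK22}
S.~Finashin and V.~Kharlamov, On wall-crossing invariance of certain sums of
Welschinger numbers, arXiv:2203.10503.

\bibitem[FK26]{FK26}
S.~Finashin and V.~Kharlamov, On wall-crossing invariant combinations of
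Welschinger numbers for rational surfaces with a conic bundle, arXiv:2610.02445.

\bibitem[GP98]{GP98}
L.~G\"ottsche and R.~Pandharipande, The quantum cohomology of blow-ups of
$\mathbb P^2$ and enumerative geometry, \emph{J. Differential Geom.} 48 (1998),
61--90.

\bibitem[IKS13]{IKS13}
I.~Itenberg, V.~Kharlamov and E.~Shustin, Welschinger invariants of real del
Pezzo surfaces of degree $\ge3$, \emph{Math. Ann.} 355 (2013), 849--878.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, Real algebraic surfaces, arXiv:alg-geom/9712003.

\bibitem[KS21]{KS21}
V.~Kharlamov and V.~Shevchishin, Anti-symplectic involutions on rational
symplectic 4-manifolds, \emph{Contemp. Math.} 772 (2021); arXiv:2005.03142.

\bibitem[Sil89]{Sil89}
R.~Silhol, \emph{Real algebraic surfaces}, Lecture Notes in Math. 1392,
Springer, 1989.

\bibitem[Wel05]{Wel05}
J.-Y.~Welschinger, Invariants of real symplectic 4-manifolds and lower bounds in
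real enumerative geometry, \emph{Invent. Math.} 162 (2005), 195--234.

\bibitem[Wel07]{Wel07}
J.-Y.~Welschinger, Optimalit\'e, congruences et calculs d'invariants des
vari\'et\'es symplectiques r\'eelles de dimension quatre, arXiv:0707.4317.

\end{thebibliography}

\end{document}
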